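# Noiseless Quantum Register of Fermion Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum information stored in the motion of atoms inherits the noise of the trap that holds them. Fermion pairs remove this noise to leading order, but the splitting of the resulting qubit still depends on the trap depth and on the magnetic field. Here we show theoretically that both dependences can be removed exactly. Two fermions in a spin singlet share one vibrational quantum along each axis of a separable well. The atoms can then be exchanged one coordinate at a time, and this symmetry selects three motional states that are degenerate at every depth, anharmonicity and s-wave scattering length. In reflection-symmetric wells they label a noiseless subsystem, unchanged by intensity and field noise of any strength and spectrum, including noise that heats the atoms. We prove that no pair encoding along fewer axes has this protection, and that three is the largest number of protected levels. Pulses of a non-separable potential and of the interaction give universal control. For potassium, leading-order estimates of four imperfections put the remaining intensity sensitivity about two orders of magnitude below that measured for the existing pair qubit.

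---

Symmetry can hide a quantum state from its environment. When noise acts identically on two particles, it cannot change their symmetry under exchange, however strong it is. This principle underlies decoherence-free subspaces and noiseless subsystems [1–3]. It is harder to apply to the motion of identical atoms, because for a given spin state the Pauli principle has already fixed their spatial exchange symmetry.

Hartke, Oreg, Jia and Zwierlein [4] obtained long-lived motional coherence by giving a fermion pair two vibrational quanta along one axis. The harmonic energy cancels between their two qubit states, leaving a gap close to the recoil energy $E_R$. The cancellation is not complete. Their gap of $h\times141$ Hz changed by 2.40(6)% when the trap frequency was doubled, a mean slope of 2.3 Hz per e-fold of intensity. The gap also depends on the scattering length, quadratically at its zero crossing and linearly elsewhere.

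Entangling gates have since been proposed for this encoding [5], and motional qubits have been realized in optical tweezers [6]. Driven cat states reduce the effect of trap-frequency errors [7]. Qubits protected by Kohn's theorem are immune to uniform forces, but respond to the trap curvature at first order [8]. A singlet–triplet qubit in two bands [9] uses spin instead, and its splitting is proportional to the interaction. To our knowledge, no motional encoding has been shown to be exactly independent of both confinement and interactions.

Here we construct such an encoding. In a separable trap, exchange symmetry splits into three separate symmetries, one for each axis. The Pauli principle fixes only their product, which leaves room to store information. The protection mechanism is that of Refs. [1–3], and degeneracies due to separability have been studied for one-dimensional traps [10]. The new step is to apply the mechanism axis by axis within one well, where it can also switch off s-wave scattering.

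Consider two fermions in a spin singlet, held by three independent standing waves. Their Hamiltonian is

$$
H(t)=\sum_{j=x,y,z}\left[h_j^{(1)}(t)+h_j^{(2)}(t)\right]+\hat U(t),\qquad h_j=\frac{p_j^2}{2m}+V_j(q_j,t). \tag{1}
$$

The potentials $V_j$ are arbitrary, and $\hat U$ is an s-wave interaction with scattering length $a(t)$. Let $P_j$ exchange only the $j$ coordinates of the two atoms. Each $P_j$ commutes with $H(t)$, and the singlet requires $P_xP_yP_z=1$.

We place one quantum along each axis. It can be shared symmetrically or antisymmetrically, $|\pm\rangle_j=(|1,0\rangle_j\pm|0,1\rangle_j)/\sqrt2$, where $|0\rangle_j$ and $|1\rangle_j$ are the exact lowest eigenstates of $h_j$. Four combinations are allowed:

$$
|B\rangle=|{+}{+}{+}\rangle,\quad |X\rangle=|{+}{-}{-}\rangle,\quad |Y\rangle=|{-}{+}{-}\rangle,\quad |Z\rangle=|{-}{-}{+}\rangle. \tag{2}
$$

In a harmonic well, $|X\rangle$ has center-of-mass motion along $x$ and relative motion in a $d_{yz}$ orbital, and similarly for $|Y\rangle$ and $|Z\rangle$.

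Two facts protect these states. First, all four contain the same six one-dimensional orbitals, so their single-particle energies agree to all orders in the anharmonicity. Second, a wavefunction that is odd under any $P_j$ has no s-wave component. Only the bright state $|B\rangle$ interacts. The dark states $|X\rangle,|Y\rangle,|Z\rangle$ therefore form an exactly degenerate qutrit, even on a Feshbach resonance. We use $|X\rangle$ and $|Y\rangle$ as the qubit.

The same facts solve the dynamics (see Supplementary Information, SI). For any $V_j(q_j,t)$ and $a(t)$,

$$
\sum_{k=X,Y,Z}c_k|k\rangle\;\longrightarrow\;\sum_{k=X,Y,Z}c_k|k;t\rangle , \tag{3}
$$

where $|k;t\rangle$ is built as in Eq. (2) from the time-evolved orbitals. The amplitudes $c_k$ never change. Slow noise returns each orbital to itself up to a phase, and these phases combine into a global one.

Fast noise excites the orbitals, yet the information can survive. Suppose that each $V_j$ remains even about the center of the well, as it does when the intensity of a standing wave fluctuates. The dark states with odd total parity along every axis then form a space $\mathbb C^3\otimes\mathcal G$, on which

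$$
H(t)=\mathbb 1_3\otimes H_{\mathcal G}(t). \tag{4}
$$

The qutrit records the values of the $P_j$, while $\mathcal G$ records the vibrational excitation. This factorization does not depend on the noise, and it holds for quantum baths as well. Parametric heating acts on $\mathcal G$ alone and leaves the density matrix of the qutrit constant.

The encoding is optimal for a singlet pair. Call a set of levels protected if their spacings are unchanged by small variations of the $V_j$ and of $a$ near zero. We prove in the SI that a protected set has at most three levels. Even two levels require the atoms to occupy different orbitals along all three axes. Equation (2) is thus the lowest protected encoding, and no choice of levels along a single axis can match it.

Control requires breaking the symmetry on demand. We add a potential $W(x,y)$ that is even in both coordinates. An atom then has a cross-anharmonicity $\chi_z=E_{11}+E_{00}-E_{10}-E_{01}$, with indices counting its $x$ and $y$ quanta. The energy of the pair now depends on whether one atom holds both quanta. This corresponds to a term $\chi_zK_z/2$, where $K_z$ is one of three operators generated by potentials in the three coordinate planes:

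$$
K_x:\;Y\leftrightarrow Z,\;X\leftrightarrow B;\qquad
K_y:\;X\leftrightarrow Z,\;Y\leftrightarrow B;\qquad
K_z:\;X\leftrightarrow Y,\;Z\leftrightarrow B. \tag{5}
$$

An adiabatic pulse at $a=0$ gives $G_j(\theta)=e^{-i\theta K_j/2}$, with $\theta=\int\chi_j\,dt/\hbar$. On the qubit, $G_z$ is a rotation about $\sigma_x$ and works at any $a$.

An interaction pulse gives $\Phi(\varphi)=e^{-i\varphi|B\rangle\langle B|}$. The second rotation axis follows from

$$
G_y(\pi)\,\Phi(\varphi)\,G_y(\pi)=-e^{-i\varphi|Y\rangle\langle Y|}. \tag{6}
$$

Similar sequences generate every qutrit unitary (SI). Idle pairs are dark, so a global field pulse affects only the sites that have been addressed optically. Preparation and readout use double wells and molecule formation (see Methods).

Neighboring pairs can be entangled by lowering the barrier between them until their densities overlap. We follow the adiabatic strategy of Ref. [5], in which on-site interactions suppress leakage. The resulting conditional energy is strictly nonzero, and the trap frequencies cancel between all four logical states (SI). With site-selective rotations, this completes a universal gate set [11]. The gate relies on weak coupling, so it is slow, and we have not optimized it.

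Finally, we estimate how well a real lattice approaches Eq. (1). Beam envelopes and misaligned axes break separability, while van der Waals and dipolar forces act beyond the s-wave. The dipolar shift vanishes at first order when the magnetic field points along the body diagonal of the lattice, at the magic angle to all three axes.

Table I lists the four contributions for $^{40}$K, with the lattice period used for the qubit of Ref. [4]. They sum to 15 mHz per e-fold of intensity, compared with the measured 2.3 Hz. The static parts of these terms are of similar size and cause a slow, deterministic precession.

| Imperfection | Assumed size | Sensitivity (mHz) |
|---|---|---|
| Gaussian beam envelopes | waists $\ge300\ \mu$m | 5.3 |
| Non-orthogonal lattice axes | 1 mrad | 4.2 |
| d-wave van der Waals shift | $C_6=3897$ a.u. [12] | 2.5 |
| Dipolar shift | field 1 mrad off the diagonal | 2.9 |

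**Table I. Estimated residual sensitivity.** Each entry bounds, at leading order, the change of any qutrit transition frequency per e-fold of one lattice intensity. Imperfections are treated separately. The lattice period is $3\ \mu$m, so $E_R/h=139$ Hz, and the trap frequencies are 4, 6 and 9 kHz.

Other errors lie outside the protection. These are photon scattering, pointing noise at the trap frequency, spin-dependent potentials and non-separable disorder. Static disorder can be removed by an echo whose pulses have no rotation-angle error (SI). Gate angles still depend on intensity, and the gates assume that $\mathcal G$ has not been heated. We therefore do not predict a coherence time, which only an experiment can establish.

In summary, exchange symmetry along individual axes makes a fermion pair an exactly noiseless memory under the intensity and interaction noise of a separable lattice. It removes the residual dependences of the recoil qubit, stores three levels per site, and needs no zero crossing of the scattering length during storage. Wells with more atoms have larger permutation groups along each axis, and may offer larger protected spaces and faster gates.

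## References

1. P. Zanardi and M. Rasetti, Phys. Rev. Lett. **79**, 3306 (1997).
2. D. A. Lidar, I. L. Chuang and K. B. Whaley, Phys. Rev. Lett. **81**, 2594 (1998).
3. E. Knill, R. Laflamme and L. Viola, Phys. Rev. Lett. **84**, 2525 (2000).
4. T. Hartke, B. Oreg, N. Jia and M. Zwierlein, Nature **601**, 537 (2022); arXiv:2103.13992.
5. X. Sun, D. Luo and S. Choi, arXiv:2306.03905.
6. A. L. Shaw *et al.*, arXiv:2311.15580.
7. S. Pampel *et al.*, arXiv:2607.18579.
8. N. F. Johnson, F. J. Rodríguez and L. Quiroga, arXiv:2606.00254.
9. M. Mamaev, J. H. Thywissen and A. M. Rey, Adv. Quantum Technol. **3**, 1900132 (2020).
10. N. L. Harshman, arXiv:1501.00215 and arXiv:1608.07189.
11. A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).
12. A. Derevianko, W. R. Johnson, M. S. Safronova and J. F. Babb, Phys. Rev. Lett. **82**, 3589 (1999).
13. T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
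14. M. Anderlini *et al.*, Nature **448**, 452 (2007).
15. T. Busch, B.-G. Englert, K. Rzążewski and M. Wilkens, Found. Phys. **28**, 549 (1998).
16. L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

## Methods

### Model and approximations

Equation (1) describes three orthogonal standing waves whose optical frequencies differ enough that they do not interfere. This differs from the lattice of Ref. [4], where each beam confines along two axes. Wells are treated as isolated, and both spin states see the same potential. A uniform magnetic field then enters only through $a$ and a common energy.

Equations (3) and (4) and the optimality result are exact within this model. The pulses rely on the adiabatic theorem [13]: a state follows a non-degenerate, gapped level of its symmetry sector, with an error that vanishes as the ramp is slowed. The gate between pairs and Table I are perturbative. All results are analytic.

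We write $\rho_{j,n}$ for the density of orbital $|n\rangle_j$, and define

$$
\Delta\rho_j=\rho_{j,1}-\rho_{j,0},\qquad \bar\rho_j=\tfrac12(\rho_{j,1}+\rho_{j,0}),\qquad l_j=\sqrt{\hbar/m\omega_j},\qquad g=4\pi\hbar^2a/m .
$$

### Preparation and readout

Preparation starts from a pair in the ground state. With weak repulsion, the well is split symmetrically along $x$. The pair follows the lowest trap level of its symmetry sector and ends with one atom on each side.

The interaction is then turned off, and the double well is tilted and merged, as in Ref. [14]. One-dimensional levels do not cross, so the two sides map to $|0\rangle_x$ and $|1\rangle_x$. Since $P_x$ is conserved, the result is $|+\rangle_x$. This state still interacts, so the steps can be repeated along $y$ and $z$ to give $|B\rangle$. A pulse $G_y(\pi)$ then prepares $|Y\rangle$.

For readout, $G_y(\pi)$ maps $|Y\rangle$ to $|B\rangle$ and $|X\rangle$ to $|Z\rangle$. A Feshbach sweep carries $|B\rangle$, the lowest level of its sector, into a molecule and leaves $|Z\rangle$ untouched. Splitting the well along $x$ separates the atoms of $|Z\rangle$, because they are antisymmetric along that axis. Molecules and separated atoms can then be distinguished by imaging, as in Ref. [4].

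## Supplementary Information

### Protection calculation

Let $\mathbf R=(\mathbf r_1+\mathbf r_2)/2$ and $\mathbf r=\mathbf r_1-\mathbf r_2$. The operator $P_j$ fixes $\mathbf R$ and reverses $r_j$. Let $Q$ average a wavefunction over the directions of $\mathbf r$, at fixed $\mathbf R$ and $|\mathbf r|$. Then $QP_j=P_jQ=Q$.

An s-wave interaction acts only within the range of $Q$ [15], so it commutes with each $P_j$. If $P_j\Psi=-\Psi$, then

$$
Q\Psi=QP_j\Psi=-Q\Psi=0, \tag{S1}
$$

and the interaction has no effect on $\Psi$. For a zero-range interaction, this says that $\Psi$ vanishes at $\mathbf r=0$. It therefore obeys the contact condition $\Psi\simeq A(\mathbf R)(1/r-1/a)$ with $A=0$, for every $a$.

The one-body part of Eq. (1) also commutes with $P_j$. The term $h_j^{(1)}+h_j^{(2)}$ is symmetric under it, and the other terms do not involve axis $j$. Each dark sector is thus invariant and evolves without interactions.

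Its propagator is $\bigotimes_j(u_j\otimes u_j)$, where $u_j(t)$ is generated by $h_j(t)$. The factor $u_j\otimes u_j$ maps $|\pm\rangle_j$ to the same combination of $u_j|0\rangle_j$ and $u_j|1\rangle_j$, with no dependence on the sign. This proves Eq. (3). For static potentials, all three dark states have energy $\sum_j(\epsilon_{j,0}+\epsilon_{j,1})$, where $\epsilon_{j,n}$ are the eigenvalues of $h_j$.

Now let each $V_j$ be even. Denote by $\mathcal O_j$ and $\mathcal E_j$ the spaces of odd and even functions of $q_j$. For $o\in\mathcal O_j$ and $e\in\mathcal E_j$, define

$$
|\pm;o,e\rangle=\frac{o(q^{(1)})\,e(q^{(2)})\pm e(q^{(1)})\,o(q^{(2)})}{\sqrt2}. \tag{S2}
$$

This is a unitary map from $\mathbb C^2\otimes\mathcal O_j\otimes\mathcal E_j$ onto the two-atom functions of odd total parity along $j$. Since $h_j$ preserves parity,

$$
\left(h_j^{(1)}+h_j^{(2)}\right)|\pm;o,e\rangle=|\pm;h_jo,e\rangle+|\pm;o,h_je\rangle . \tag{S3}
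$$

The operator acts as the identity on the sign label. Take the product over the three axes and keep the sign patterns $X,Y,Z$, on which $\hat U$ drops out. This gives Eq. (4), with $\mathcal G=\bigotimes_j(\mathcal O_j\otimes\mathcal E_j)$.

Equation (S3) also holds when $V_j$ is a sum of even functions multiplied by bath operators. The joint propagator is then the identity on $\mathbb C^3$ times a unitary on $\mathcal G$ and the bath. The reduced state of the qutrit is constant.

### Optimality of the encoding

At $a=0$, a singlet level is labelled by an unordered pair of orbitals $\{m_j,n_j\}$ and a value of $P_j$ on each axis. If $m_j=n_j$, then $P_j=+1$. Under a variation $\delta V_j$, the level shifts by

$$
\delta E=\sum_j\int\delta V_j\,(\rho_{j,m_j}+\rho_{j,n_j})\,dq_j . \tag{S4}
$$

Consider variations about a harmonic well. There $\rho_{j,n}\propto H_n(q/l_j)^2e^{-q^2/l_j^2}$. These functions are even, and they are linearly independent because the polynomials have distinct degrees. Two levels therefore shift equally under all even $\delta V_j$ only if their pairs $\{m_j,n_j\}$ agree on every axis. A protected set must lie within one such multiplet.

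Suppose that $m_j\ne n_j$ on exactly $k$ axes. For $k=0$ the multiplet has one state. For $k\ge1$, the constraint $P_xP_yP_z=1$ leaves $2^{k-1}$ states.

Choose a nearby well in which no other multiplet has the same energy, which Eq. (S4) permits. Exactly one state of the multiplet has all $P_j=+1$. Its first-order interaction shift is

$$
g\prod_j(2-\delta_{m_jn_j})\int\rho_{j,m_j}\rho_{j,n_j}\,dq_j , \tag{S5}
$$

which is nonzero for $a\neq0$. All other states are dark and do not shift. A protected set with more than one level thus has at most $2^{k-1}-1$ levels. This requires $k=3$ and allows at most three levels, as attained by Eq. (2).

### Qubit control protocols

Define $\tau_j=+1$ if atom 1 carries the quantum along $j$, and $\tau_j=-1$ otherwise. Then $\tau_j|\pm\rangle_j=|\mp\rangle_j$. The operators

$$
K_x=\tau_y\tau_z,\qquad K_y=\tau_z\tau_x,\qquad K_z=\tau_x\tau_y \tag{S6}
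$$

commute, square to one, and act as in Eq. (5).

During a pulse of $W(x,y)$ at $a=0$, each atom conserves its parities along $x$ and $y$. The orbitals $00,10,01,11$ are the lowest states of the four parity classes. Each is the ground state on one quadrant with Dirichlet or Neumann boundaries, so it is non-degenerate for any strength of $W$.

Under a slow pulse, the pair acquires a phase from the energy $E_{11}+E_{00}$ if $K_z=+1$, and from $E_{10}+E_{01}$ if $K_z=-1$. Up to a global phase, this is $G_z(\theta)$. The pulse conserves $P_z$, and both qubit states have $P_z=-1$. By Eq. (S1), its action on the qubit is independent of $a$.

As an example, take $W=-W_0\cos^2(\pi x/d)\cos^2(\pi y/d)$, with lattice period $d$ and lattice depths $\mathcal V_x,\mathcal V_y$. To leading order,

$$
\chi_z=-W_0(\pi/d)^4l_x^2l_y^2=-E_R\,W_0/\sqrt{\mathcal V_x\mathcal V_y}. \tag{S7}
$$

For $W_0=0.2\sqrt{\mathcal V_x\mathcal V_y}$ and the parameters of Table I, a $\pi$-pulse takes about 20 ms.

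During an interaction pulse the trap is separable, so all $P_j$ and all total parities are conserved. The state $|B\rangle$ is the lowest in its sector, with a gap near $2\hbar\min_j\omega_j$. It shifts by $U=g\prod_j2\int\rho_{j,0}\rho_{j,1}\,dq_j$ at first order, while the dark states do not shift. A slow pulse therefore gives $\Phi(\varphi)$, with $\varphi\simeq\int U\,dt/\hbar$.

Equation (6) follows from $G_y(\pi)=-iK_y$ and $K_y|B\rangle=|Y\rangle$. Using $G_x$ or $G_z$ instead puts the phase on $|X\rangle$ or $|Z\rangle$.

Conjugation by $\Phi(\pi)$ reverses the sign of the $Z\leftrightarrow B$ part of $K_z$. Hence

$$
\Phi(\pi)\,G_z(\theta/2)\,\Phi(\pi)\,G_z(\theta/2)=\exp\!\left[-\tfrac{i\theta}{2}\big(|X\rangle\langle Y|+|Y\rangle\langle X|\big)\right], \tag{S8}
$$

with analogous sequences for the other two pairs of dark states. Two-level rotations and diagonal phases generate $U(3)$.

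### Non-separable perturbations and echo

Let $\delta V(\mathbf r)$ be any weak static potential. Configurations with different $(\tau_x,\tau_y,\tau_z)$ differ in the orbitals of both atoms, so $\delta V$ is diagonal in them. The two atoms have densities $\prod_j(\bar\rho_j\pm\tau_j\Delta\rho_j/2)$, whose sum is

$$
n(\mathbf r)=2\bar\rho_x\bar\rho_y\bar\rho_z+\tfrac12\left(K_z\,\Delta\rho_x\Delta\rho_y\,\bar\rho_z+\text{cyclic}\right). \tag{S9}
$$

To first order, and up to a constant,

$$
\delta H=\tfrac12\sum_j\chi_jK_j,\qquad \chi_z=\int\delta V\,\Delta\rho_x\Delta\rho_y\,\bar\rho_z\,d^3r . \tag{S10}
$$

Separable terms drop out because $\int\Delta\rho_j\,dq_j=0$. A term $c\,x^2y^2$ gives $\chi_z=c\,l_x^2l_y^2$ in a harmonic well.

Now consider a separable pulse that exchanges the two $x$ orbitals, $|0\rangle\to\alpha|1\rangle$ and $|1\rangle\to\beta|0\rangle$. Adiabatic passage with a shaken lattice is one example. On the pair it acts as $\alpha\beta P_x$, so its unknown phases are global. Only incomplete transfer causes an error.

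Apply such pulses along $x,y,x,y$ at equal intervals, forming a decoupling cycle [16]. In the four intervals, $K_x$, $K_y$ and $K_z$ carry the signs $(+,+,-,-)$, $(+,-,-,+)$ and $(+,-,+,-)$. These operators commute, so at $a=0$ and for short pulses the cycle cancels Eq. (S10) completely.

### Entangling gate calculation

Two pairs occupy wells $L$ and $R$ of an asymmetric double well along $z$. They share $V_x$, $V_y$ and $W(x,y)$. A pulse $G_y(\pi)$ first moves each qubit into the span of $|B\rangle$ and $|Z\rangle$. We then turn on $\chi=\chi_z$, followed by on-site interactions that satisfy

$$
0<U_R<U_L<2U_R,\qquad U_L\ll|\chi|\ll E_R . \tag{S11}
$$

In each well the two levels are $|\kappa\rangle\simeq(|B\rangle+\kappa|Z\rangle)/\sqrt2$, with $\kappa=\pm1$. They derive from the $\sigma_x$ eigenstates of the qubit. Up to a constant, their energies are $\kappa\chi/2+U/2+\kappa U^2/4\chi+\dots$

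We keep only terms that preserve the list of occupied orbitals along each axis. Other terms are detuned by the anharmonicity, the trap frequencies or the tilt, and we assume no accidental resonance. Each of the four $z$ orbitals then holds one atom. The coupling between wells is proportional to the overlaps of their $z$ densities.

We first check that the logical levels are isolated at zero overlap. Suppose that $L$ holds $(n_x,n_y)$ quanta, so that $R$ holds $(2-n_x,2-n_y)$. The energy of any state is

$$
\chi N+u_LU_L+u_RU_R ,
$$

where $N$ counts the atoms that carry both an $x$ and a $y$ quantum. Triplets and dark singlets have $u=0$, and the states $|\kappa\rangle$ have $u=1/2$. By Eq. (S5), every other singlet has $u=f(n_x)f(n_y)$, with $f(0)=f(1)=1$ and $f(2)=3/4$ in the harmonic limit. These values are $9/16$, $3/4$ and $1$.

Different $N$ are separated by $\chi$. The logical levels have interaction energy $\bar U=(U_L+U_R)/2$. Any other state with both $u$ nonzero has both at least $9/16$, and so lies above $\bar U$. A state with one $u$ equal to zero has interaction energy either equal to $U_L$ or at most $\max(U_R,3U_L/4)$. Equation (S11) gives

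$$
\max(U_R,\,3U_L/4)<\bar U<U_L . \tag{S12}
$$

Finally, the logical levels $(\kappa_L,\kappa_R)=(+,-)$ and $(-,+)$ are split by $(U_L^2-U_R^2)/2\chi$. All four logical levels are therefore non-degenerate. They remain so for small overlap, and an adiabatic cycle of the barrier gives a diagonal gate.

Each singlet has equal densities of the two spin states and no transverse spin density. The first-order energy between the pairs is thus $(g/2)\int n_Ln_R\,d^3r$. By Eq. (S9), the densities for $\kappa=\pm1$ differ by $\Delta\rho_x\Delta\rho_y\bar\rho_z$. The conditional energy is

$$
\zeta=E_{++}+E_{--}-E_{+-}-E_{-+}
=\frac g2\int\!\Delta\rho_x^2\,dx\int\!\Delta\rho_y^2\,dy\int\!\bar\rho_{z,L}\,\bar\rho_{z,R}\,dz>0 . \tag{S13}
$$

Choosing $\int\zeta\,dt=\pi\hbar$ and reversing the initial steps gives a controlled-$Z$ gate, up to single-qubit rotations. All logical states contain the same orbitals throughout, so the eigenvalues of the $h_j$ contribute only a global phase.

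### Residual sensitivity calculation

The change of a level spacing with intensity $I_j$ is bounded by the spread of the eigenvalues of $\partial\,\delta H/\partial\ln I_j$. For Eq. (S10), this spread is at most $\sum_k|\partial\chi_k/\partial\ln I_j|$. We work to leading order in $E_R/\hbar\omega_j$, with $\omega_j\propto I_j^{1/2}$ and $\nu=\omega_x/\omega_y$. During storage, an interaction $|U|\gg|\chi_j|$ detunes $|B\rangle$ from the qutrit.

**Beam envelopes.** The $x$ lattice contributes a term $-m\omega_x^2x^2y^2/w_{xy}^2$, where $w_{xy}\ge w$ is its waist along $y$. Adding the $y$ lattice gives

$$
\chi_z=-\frac{\hbar^2}{m}\left(\frac{\nu}{w_{xy}^2}+\frac1{\nu w_{yx}^2}\right),\qquad
\left|\frac{\partial\chi_z}{\partial\ln I_x}\right|\le\frac{\hbar^2}{2mw^2}\max(\nu,\nu^{-1}). \tag{S14}
$$

For $w=300\ \mu$m, $\hbar^2/mw^2=h\times2.81$ mHz. One intensity enters two of the $\chi_k$. The worst case has frequency ratios 1.5 and 2.25, and gives 5.3 mHz.

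**Non-orthogonal axes.** Let the $x$ and $y$ lattice directions have scalar product $\eta\ll1$. In the $y$ normal mode, the $x$ lattice coordinate moves with relative amplitude $\eta\omega_y^2/(\omega_y^2-\omega_x^2)$. We insert this into the quartic term $-(E_R/3)(x/l_x)^4$ and add the corresponding term for $y$. Equation (S10) gives

$$
\chi_z=-2E_R\,\eta^2\,\frac{\nu(1+\nu^2)}{(\nu^2-1)^2}. \tag{S15}
$$

At a frequency ratio of 1.5, the last factor is 3.12 and its logarithmic derivative has magnitude 4.82. For $\eta=10^{-3}$, this gives 2.1 mHz per e-fold of intensity. The worst case has two such terms, or 4.2 mHz.

**Van der Waals interaction.** Write $r_j=l_js_j$. The relative density of $|Z\rangle$ is proportional to $s_x^2s_y^2e^{-s^2/2}$, and similarly for the other dark states. With $l=\min_jl_j=168$ nm, radial integration gives

$$
\langle r^{-6}\rangle\le\frac1{15\,l^6},\qquad \langle r^{-3}\rangle\le\frac{2\sqrt{2/\pi}}{15\,l^3}. \tag{S16}
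$$

Away from d-wave resonances, the shift is $-C_6\langle r^{-6}\rangle$. Since $l_j\propto I_j^{-1/4}$, the derivative $\partial/\partial\ln I_j$ acts inside the average as $-\tfrac14r_j\,\partial/\partial r_j$. It multiplies $r^{-6}$ by $3r_j^2/2r^2$, which lies between 0 and $3/2$. The spread is at most $C_6/10l^6=h\times2.5$ mHz.

**Dipolar interaction.** For a field along the unit vector $\mathbf b$, the singlet experiences the secular potential $C_{dd}[1-3(\mathbf b\cdot\hat{\mathbf r})^2]/r^3$, with $C_{dd}\approx\mu_0\mu_B^2/4\pi$. Terms $r_ir_j$ with $i\ne j$ change the total parities, so they have no matrix elements among the states of Eq. (2). What remains is

$$
C_{dd}\sum_j(1-3b_j^2)\,\frac{r_j^2}{r^5}, \tag{S17}
$$

which vanishes identically on the body diagonal, where $b_j^2=1/3$.

For a small angular error $\delta$, the coefficients obey $|1-3b_j^2|\le c=2\sqrt2\,\delta$. Applying $r_j\,\partial/\partial r_j$ to the sum gives at most $7c/r^3$ in magnitude. The spread is therefore at most $\tfrac72cC_{dd}\langle r^{-3}\rangle\approx1.05\,\delta\,C_{dd}/l^3$, which is $h\times2.9$ mHz for $\delta=10^{-3}$.

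**Spin dependence.** A difference $\delta\omega_j$ between the trap frequencies of the two spin states couples the singlet to the triplet, as it does for the recoil qubit. It is not included in Table I. Keeping it on the same scale requires $\delta\omega_j/\omega_j\lesssim10^{-6}$, which calls for accurately linear polarization.

**Comparison with the recoil qubit.** In Ref. [4], the gap changed by $0.0240\times140.76\ \text{Hz}=3.4$ Hz as the trap frequency rose from 25.09 to 51.8 kHz. The depth grew by a factor of 4.26, so the mean slope is $3.4\ \text{Hz}/\ln4.26=2.3$ Hz. The bounds of Table I also cover a common change of all three intensities, under which Eqs. (S14) and (S15) do not vary at all.
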